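\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\epsilon}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Bor}{\mathsf{B}}
\newcommand{\ks}{k^{*}}
\newcommand{\ls}{\lambda^{*}}
\newcommand{\ns}{n^{*}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Symmetric designs with exceptional socle: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alavi, Bayat and Daneshkhah showed that a symmetric design with a flag-transitive,
point-primitive automorphism group whose socle is an exceptional group of Lie type
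has parameters in one of three families. We give a shorter proof which needs no computer
search. It rests on an inequality derived from $\gcd(k,v)<k/\gcd(k,\lambda)$, and on the
equality of the permutation characters on points and on blocks. The proof also removes one of
the three families, as those authors conjectured, and reduces another to two parameter sets.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{symmetric $(v,k,\lambda)$ design} $\D$ there are $v$ points and $v$ blocks, each block
contains $k$ points, and any two points lie in exactly $\lambda$ blocks. We call $\D$
\emph{nontrivial} when $2<k<v-1$. A group of automorphisms of $\D$ is \emph{flag-transitive} if it
has one orbit on the incident point-block pairs, and \emph{point-primitive} if its action on the
points is primitive.

Suppose that such a group is almost simple, with socle $X$ an exceptional group of Lie type.
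Wang and Zhou \cite{WZ} proved that $X$ is not ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$ or
${}^3D_4(q)$. Starting from this result, Alavi, Bayat and Daneshkhah \cite{ABD} treated the
other types. Their main theorem leaves three possibilities:
\begin{itemize}
\item case (a) of Theorem~\ref{main} below;
\item $X=G_2(q)$ with $q=3^a$, point-stabiliser $SL_3^\e(q){:}2$ in $X$, and parameters\\
$v=q^3(q^3+\e)/2$, $k=q^3(q^3-\e)/6$, $\lambda=q^3(q^3-3\e)/18$;
\item $X=E_6(q)$ acting on the cosets of a parabolic subgroup of type $D_5$.
\end{itemize}
They conjectured that the third does not occur. Their proof determines the large maximal
subgroups of the almost simple exceptional groups. For each of these it uses polynomial division to
bound $q$, in one case by more than $10^4$, and then searches the remaining fields by computer.
Lu \cite{Lu} has used related computations for quasi-symmetric designs. We prove the following
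statement, which contains both the theorem and the conjecture of \cite{ABD}.

\begin{theorem}\label{main}
Let $G$ be a flag-transitive, point-primitive automorphism group of a nontrivial symmetric
$(v,k,\lambda)$ design, with point-stabiliser $H$. Suppose that $G$ is almost simple and that its
socle $X$ is an exceptional group of Lie type. Then $X=G_2(q)$, and one of the following holds:
\begin{enumerate}[\rm(a)]
\item $H\cap X=[q^5]{:}GL_2(q)$ is a maximal parabolic subgroup, $v=(q^6-1)/(q-1)$, $k=q^5$ and
$\lambda=q^4(q-1)$;
\item $q=3$, $H\cap X=SL_3^\e(3){:}2$, and $(v,k,\lambda)$ is $(378,117,36)$ if $\e=+$ and
$(351,126,45)$ if $\e=-$.
\end{enumerate}
\end{theorem}

The two corollaries of \cite{ABD} on the parameters can now be read off.

\begin{corollary}\label{cor}
In Theorem~\ref{main} we have $\gcd(k,\lambda)>1$, and both $k$ and $\lambda$ are composite.
If $\lambda\leq100$, then {\rm(b)} holds.
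\end{corollary}

\subsection{Outline of the proof}

Put $\ks=k/\gcd(k,\lambda)$. It is well known that $\ks$ divides every nontrivial subdegree. We
combine this with the fact that $\gcd(k,v)<\ks$. Up to a factor smaller than $\ks$, whatever $|H|$
has in common with $v$ is therefore unavailable to $k$, and so is the whole $p$-part of $|H|$. This gives
the inequality of Lemma~\ref{key}. It disposes of seventeen families of subgroups, for all
$q$ at once, in one line each (Table~\ref{generic}), and of the subfield subgroups as well.
Fourteen individual actions need a little arithmetic (Table~\ref{numerical}), and six families of very large
subgroups need a short separate argument. If $H$ is parabolic, we show that the block-stabiliser is
parabolic too. Then $k$ is essentially the size of a Bruhat orbit, and its $p$-part gives the
answer.

Like \cite{ABD}, we start from the theorem of Wang and Zhou. We also use the list of large subgroups of
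Alavi and Burness \cite{AB}, and the known maximal subgroups of $G_2(q)$ and $B_4(q)$. No result of
\cite{ABD} is used, but several ideas are taken from earlier work. The divisibility of subdegrees is
in \cite{Dav}, and Saxl \cite{Saxl} applied it to subdegrees which are powers of $p$.
Lemma~\ref{sub}(a) is the device by which Liebeck obtained the subdegrees in \cite[Section~4]{ABD}.
The parameter $m$ of Lemma~\ref{basic}(c) comes from \cite{ABD}, where it is also used to bound the $p$-part
of $k$ in particular cases. The orbit count in Proposition~\ref{A2} follows \cite{LPS} and
\cite[Section~4]{ABD}. The action of $E_6(q)$ mentioned above has rank $3$, so it also falls within the scope of
Dempwolff's classification \cite{Dem}, which we do not use.

\subsection{Definitions and notation}

We use Lie notation, with $E_6^-(q)={}^2E_6(q)$, and $T_i$ denotes a torus of rank $i$. As in
\cite{ABD}, the groups $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ are not counted as exceptional. The
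field of definition of $X$ has order $q=p^a$. For an integer $b$, we write $b_p$ for its $p$-part
and $b_{p'}=b/b_p$. The group of inner-diagonal automorphisms of $X$ is $\hat X$, and $f$ is the
$p'$-part of $|G:G\cap\hat X|$. Thus $f$ divides $2a$, and $f<q$. Orders of maximal subgroups are taken
from \cite{BHR,CST,LSS}.

Let $x=\e q$, where $\e$ is the sign of the group or subgroup under discussion, and $\e=+$ if it has no sign. Let
$\Phi_i$ be the $i$-th cyclotomic polynomial. In formulae we abbreviate $[i]=|\Phi_i(x)|$,
$[1^2,3]=[1]^2[3]$, and so on. For $i<j$, a prime $\ell$ can divide both $[i]$ and $[j]$ only
if $j/i$ is a power of $\ell$.

\section{Examples and comments}

Both cases of Theorem~\ref{main} occur. For (a), take the points of a generalized hexagon of
$G_2(q)$, and for each point let the $q^5$ points opposite to it form a block. These designs are the
complements of those in \cite{DK}. For (b), the two designs with group $G_2(3)$ appear
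in \cite{BGMV}.

Some knowledge of the block-stabiliser is needed in the proof. For example, $G_2(3).2$ acts
primitively on the $1456$ cosets of a Borel subgroup. Here $(1456,486,162)$ satisfies all the
divisibility conditions of Lemma~\ref{basic}, and $486$ is even a subdegree. This case is excluded by the
Steinberg character in Proposition~\ref{nonmax}.

\section{Preliminaries}

From now on $\D$, $G$, $H$ and $X$ are as in Theorem~\ref{main}. Let $H=G_\alpha$, let $K$ be the
stabiliser of a block through $\alpha$, and put $H_0=H\cap X$ and $K_0=K\cap X$. By \cite{WZ} we may
assume that $X$ is $G_2(q)$, $F_4(q)$, $E_6^\e(q)$, $E_7(q)$ or $E_8(q)$. Put $n=k-\lambda$, and let
$\ks$, $\ls$, $\ns$ be the quotients of $k$, $\lambda$, $n$ by $\gcd(k,\lambda)$. These are pairwise
coprime positive integers with $\ks=\ls+\ns$.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(a)]
\item $\ks$ divides $v-1$ and is coprime to $(v-1)/\ks$. Moreover
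\begin{equation}\label{eq}
k=1+\ls(v-1)/\ks,\qquad k\ks=\ns+\ls v .
\end{equation}
In particular $v<k\ks$, $\gcd(k,v)$ divides $\ns$, and $k$ is determined by $v$ and $\ks$.
\item $k$ divides $|H|$, and $\ks$ divides every nontrivial subdegree of $G$.
\item Let $d$ be a multiple of $\ks$, and put $m=\lambda d/k$. Then $m$ is an integer with $0<m<d$,
$d\mid mk$ and $dk=(d-m)+mv$. If $d\leq v_p$, then $k_p$ divides $d-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $k(k-1)=\lambda(v-1)$ becomes $\ks(k-1)=\ls(v-1)$. This gives $\ks\mid v-1$ and
\eqref{eq}. The number $(v-1)/\ks$ divides $k-1$, so it is coprime to $\ks$. The condition $\ks\mid k$
determines $\ls$ modulo $\ks$, and hence determines $k$.

The group $H$ is transitive on the $k$ blocks through $\alpha$. If $B$ is one of them and
$\Delta\neq\{\alpha\}$ is an orbit of $H$, then counting flags gives
$\lambda|\Delta|=k|B\cap\Delta|$. This proves (b). For (c), multiply the second equation of
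\eqref{eq} by $d/\ks$. Then $\gcd(k,v)$ divides $d-m$, so $d\leq v_p$ forces $k_p<v_p$.
\end{proof}

Since $\ks$ is coprime to $v$, we may delete from a multiple of $\ks$ any factor whose
prime divisors all divide $v$. We shall do this without further comment.

\begin{lemma}\label{key}
Suppose that $\ks\leq d\leq v_p$, and let $R$ be a multiple of the $p'$-part of $|H|/\gcd(|H|,v)$. Then
$v<d^2R$.
\end{lemma}

\begin{proof}
Let $h=\gcd(k,v)$. Then $h<\ks\leq v_p$, so $k/h$ is prime to $p$. As $k$ divides $|H|$, the number $k/h$
divides $|H|/\gcd(|H|,v)$. Hence $v<k\ks\leq hR\ks<d^2R$.
\end{proof}

\begin{lemma}\label{char}
The permutation characters of $G$ on points and on blocks are equal. If $v$ is even, then $n$ is a
square.
\end{lemma}

\begin{proof}
Both facts are classical \cite{Lan}. The incidence matrix $N$ satisfies $NN^{T}=nI+\lambda J$, so
$(\det N)^2=k^2n^{v-1}\neq0$. Also $N$ intertwines the two permutation representations.
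\end{proof}

In particular, $X$ is transitive on blocks and $|K_0|=|H_0|$.

\section{Some multiples of $\ks$}

\begin{lemma}\label{sub}
The number $\ks$ divides
\begin{enumerate}[\rm(a)]
\item $|H:Y|$, for every $Y\leq H$ with $N_G(Y)\not\leq H$;
\item $|S|$, for every $S\subseteq G\setminus H$ which is invariant under conjugation by $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $Y$ fixes a second point, so $|H:Y|$ is a multiple of a nontrivial subdegree. For (b), apply (a) to
$Y=C_H(g)$ for each $g\in S$.
\end{proof}

We shall apply (b) to root elements and to $p$-elements. By Steinberg's theorem \cite[15.1]{St}, a
group $Y$ of Lie type in characteristic $p$ has exactly $|Y|_p^2$ elements of $p$-power order.
The number $c$ of long root elements of $X$ is
\begin{equation}\label{roots}
\begin{gathered}
G_2:\ q^6-1,\qquad F_4:\ (q^4+1)(q^{12}-1),\qquad E_6^\e:\ [1,2,3,4,6,8,9,12],\\
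E_7:\ [1,2,3,6,7,9,12,14,18],\qquad E_8:\ (q^6+1)(q^{10}+1)(q^{12}+1)(q^{30}-1).
\end{gathered}
\end{equation}

For subsystem subgroups, the Weyl group provides subdegrees which do not depend on $G/X$.

\begin{lemma}\label{weyl}
Suppose that $H$ is the normaliser of a subsystem subgroup of type $\Psi$ and sign $\e$, where
$(X,\Psi)$ is in Table~\ref{subdeg}. Then $\ks$ divides the corresponding entries in the last column.
\end{lemma}

\begin{table}[ht]
\caption{Subdegrees from the Weyl group.}\label{subdeg}
\small
\begin{tabular}{llll}
\hline
$X$&$\Psi$&$\Psi_1$&Multiple of $\ks$\\ \hline
$F_4(q)$&$B_4$&$D_4$&$[8]$\\
&$A_1C_3$&$A_1^2C_2$&$[3,6]$\\
$E_6^\e(q)$&$A_1A_5$&$A_1^2A_3$&$[3,5,6]$\\
&$D_5$&$D_4$&$[5,8]$\\
&$D_5$&$A_4$&$[2^2,4,6,8]$\\
&$D_4$&$A_3$&$6[2^2,4,6]$\\
$E_7(q)$&$A_1D_6$&$A_1^3D_4$&$[3,5,6,8,10]$\\
&$A_7$&$A_3^2$&$2[5,6,7,8]$\\
&$E_6$&$D_5$&$2[3^2,6,9,12]$\\
$E_8(q)$&$A_1E_7$&$A_1^2D_6$&$[3,6,7,9,12,14,18]$\\
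&$D_8$&$A_7$&$[2^4,4^2,6,8,10,12,14]$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
In each row there is an element $w$ of the Weyl group such that $w\Psi\neq\Psi$ and $\Psi\cap w\Psi$
contains a subsystem of type $\Psi_1$. If $\Psi$ has a factor $A_1$, let $w$ map its root to an
orthogonal long root. If $\Psi_1=D_4$, let $w$ induce triality on $\Psi_1$. Otherwise take the
reflection in a root outside $\Psi$.

Let $\bar X$ be the adjoint algebraic group, with maximal torus $T$ and standard Frobenius map $\varphi$ over
$\mathbb F_p$. Let $\iota$ be a Chevalley involution which inverts $T$ and commutes with $\varphi$. Then
$\hat X=\bar X^\sigma$, where $\sigma=\varphi^a$ or $\iota\varphi^a$ according as $\e=+$ or $-$. Put
$A=T^\sigma\langle\varphi,\iota\rangle$. Then $G\leq XA$, because in these cases $G$ contains no
exceptional graph automorphism of $F_4(q)$.

Let $\bar H$ be the normaliser of the subsystem subgroup defined by $T$ and $\Psi$. The points may be
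identified with the $X$-conjugates of $\bar H$. Since $w$ has a representative in $X$, the subsystem $w\Psi$
defines a second point $\beta$. The group $A$ fixes both $\alpha$ and $\beta$. So the stabiliser of $\alpha$ in $XA$ is $H_0A$, and
$\beta$ has the same orbit under $H_0$, $H$ and $\bar H^\sigma$. The length of this orbit divides
$|\bar H^\sigma:\bar Y^\sigma|$, where $\bar Y$ is generated by $T$ and the root subgroups of
$\Psi_1$. The table gives this index up to a power of $p$, and $p$ divides $v$.
\end{proof}

\section{Large maximal subgroups}

We use the following result of Alavi and Burness \cite[Theorems 5 and 7]{AB}.

\begin{theorem}\label{large}
Let $M$ be a maximal subgroup of an almost simple group with socle $Y$, with $Y\not\leq M$ and
$|M\cap Y|^3\geq|Y|$. If $Y$ is one of the following groups, then $M\cap Y$ is parabolic or has one of
the types shown.
\begin{itemize}
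\item $F_4(q)$: $B_4$, $D_4$, ${}^3D_4$, $F_4(q^{1/2})$; $A_1C_3$ if $p>2$; $C_4$, $C_2^2$,
$C_2(q^2)$, ${}^2F_4(q)$ if $p=2$; $A_3(3)$ if $q=2$; ${}^3D_4(2)$ if $q=3$.
\item $E_6^\e(q)$: $A_1A_5^\e$, $D_5^\e T_1$, $D_4T_2$, ${}^3D_4T_2$, $F_4$, $E_6^\e(q^{1/3})$; $C_4$ if
$p>2$; $E_6^\pm(q^{1/2})$ if $\e=+$; $Fi_{22}$, $B_3(3)$ if $(\e,q)=(-,2)$.
\item $E_7(q)$: $E_6^\pm T_1$, $A_1D_6$, $A_7^\pm$, $A_1F_4$, $E_7(q^{1/2})$.
\item $E_8(q)$: $A_1E_7$, $D_8$, $A_2^\pm E_6^\pm$, $E_8(q^{1/2})$.
\end{itemize}
\end{theorem}

The hypothesis concerns $M\cap Y$ rather than $M$. Root elements let us verify it directly, so
we need no extension of the theorem to almost simple groups.

\begin{proposition}\label{list}
If $H_0$ is not parabolic then, up to automorphisms of $X$, one of the following holds:
\begin{enumerate}[\rm(a)]
\item $(X,H_0)$ is in Table~\ref{generic} or Table~\ref{numerical};
\item $H_0$ is a subfield subgroup over $\mathbb F_{q_0}$ with $q=q_0^2$, where we include
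$E_6^-(q_0)<E_6(q)$;
\item $(X,H_0)$ has type $(G_2,A_2^\e)$, $(F_4,B_4)$, $(F_4,{}^3D_4)$ or $(E_7,E_6^\e T_1)$;
\item $q>2$ and $(X,H_0)$ has type $(F_4,D_4)$ or $(E_6^\e,F_4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $X=G_2(q)$, apply $v<k\ks\leq|H|^2$ to the lists of maximal subgroups in \cite{Coo,Kl}, which are reproduced in
\cite[Tables 8.30, 8.41, 8.42]{BHR}.

Let $X\neq G_2(q)$. By Tits' lemma \cite[1.6]{Sei}, $p$ divides $v$, so $p\nmid\ks$. Apply
Lemma~\ref{sub}(b) to the nonempty set of long root elements outside $H$. If $X=F_4(2^a)$ and $G$ contains a graph
automorphism, then we must include the short root elements. This doubles the set, but $\ks$ is odd. So $\ks\leq c$ in
all cases, and
\begin{equation}\label{size}
|X|/|H_0|=v<k\ks\leq|\Out(X)|\,c\,|H_0| .
\end{equation}
From \eqref{roots} we have $|\Out(X)|\,c<|X|^{1/3}$. The closest case is $F_4(2)$, where the two sides
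are $139230$ and about $149000$. Hence $|H_0|^3>|X|$, and Theorem~\ref{large} applies. The types
$A_2^\pm E_6^\pm<E_8(q)$ and $E_6^\e(q^{1/3})<E_6^\e(q)$ violate \eqref{size}. (So does $Fi_{22}<E_7(2)$,
which is listed in \cite{ABD}.) For $p=2$, a graph automorphism of $F_4(q)$ carries $C_4$ to $B_4$.
The other types are those in the statement.
\end{proof}

\section{Proof of the main result}

\subsection{Applications of the inequality}

\begin{proposition}\label{gen}
The pair $(X,H_0)$ is not in Table~\ref{generic}.
\end{proposition}

\begin{table}[ht]
\caption{Applications of Lemma~\ref{key}. In row 3, $q=q_0^3$ and $x=q_0$. In row 12,
$e=\gcd(3,q-\e)$.}\label{generic}
\renewcommand{\arraystretch}{1.2}
\resizebox{\textwidth}{!}{
\begin{tabular}{rllllll}
\hline
&$X$&Type of $H_0$&$v$&$d$&$R/f$&$v/(d^2R)>$\\ \hline
1&$G_2$&$A_1^2$&$q^4[3,6]$&$2f$&$[1^2,2^2]$&$q^4/4f^3$\\
2&&${}^2G_2$&$q^3[1,2,3]$&$7a$&$[6]$&$q^5/98a^3$\\
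3&&$G_2(q_0)$&$q_0^{12}[3,6,9,18]$&$f[1^2,2^2]$&$[1^2,2^2]$&$q^5/f^3$\\
4&$F_4$&$A_1C_3$&$q^{14}[3,4,6,8,12]$&$1$&$[1^4,2^4]$&$q^{20}/f$\\
5&&$C_2^2$&$q^{16}[3^2,6^2,8,12]/2$&$f$&$[1^4,2^4,4^2]$&$q^{19}/f^3$\\
6&&$C_2(q^2)$&$q^{16}[1^2,2^2,3^2,6^2,12]/2$&$f[4^2,8]$&$[4^2,8]$&$q^4/f^3$\\
7&&${}^2F_4$&$q^{12}[1^2,2^2,3^2,6,8]$&$f[4^2,12]$&$[4^2,12]$&$q^2/2f^3$\\
8&$E_6^\e$&$A_1A_5^\e$&$q^{20}[3,4,6,8,9,12]$&$[5]$&$[1^6,2^4,3,5]$&$q^{15}/f$\\
9&&$D_5^\e T_1$&$q^{16}[3^2,6,9,12]$&$[8]$&$[1^6,2^4,4^2,5,8]$&$q/f$\\
10&&$D_4T_2$&$q^{24}[3^2,5,6,8,9,12]/6$&$6[2^2,4,6]$&$6[1^6,2^4,3,4^2,6]$&$q^7/f$\\
11&&${}^3D_4T_2$&$q^{24}[1^4,2^2,4^2,5,8,9]/3$&$f[3^2,6,12]$&$3[1^2,2^2,3^3,6^2,12]$&$q^3/f^3$\\
12&&$C_4$&$q^{20}[1^2,3^2,5,6,9,12]/e$&$f[2^4,4^2,8]/2^7$&$[1^2,2^4,4^2,8]$&$q^4/f^3$\\
13&$E_7$&$A_1D_6$&$q^{32}[3,6,7,9,12,14,18]$&$[5,8,10]$&$[1^7,2^7,3,4^2,5,6,8,10]$&$q^6/f$\\
14&&$A_7^\e$&$q^{35}[2^3,3,6^2,9,10,12,14,18]/2$&$[5,7,8]$&$2[1^7,2^4,3^2,4^2,5,6,7,8]$&$q/f$\\
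15&&$A_1F_4$&$q^{38}[1^2,2^2,3,5,6,7,9,10,14,18]$&$f[4^2,8,12]$&$[1^3,2^3,3,4^2,6,8,12]$&$q^{30}/f^3$\\
16&$E_8$&$A_1E_7$&$q^{56}[3,4^2,5,6,8,10,12,15,20,24,30]$&$[7,9,14,18]$&$[1^8,2^8,3^2,6^2,7,9,14,18]$&$q^{16}/f$\\
17&&$D_8$&$q^{64}[3^2,5,6^2,9,10,12,15,18,20,24,30]$&$[2^4,4^2,8,14]$&$[1^8,2^8,4^4,7,8^2,14]$&$q^{44}/f$\\
\hline
\end{tabular}}
\end{table}

\begin{proof}
The number $|H|_{p'}$ divides $f\,|N_{\hat X}(H_0)|_{p'}$. The entry $R$ is obtained from this by
cancelling cyclotomic factors shared with $v$, except that nothing is cancelled in rows 10, 11 and 14.
We next show that $\ks$ divides $d$.

In rows 4, 8--10, 13, 14, 16 and 17 this is Lemma~\ref{weyl}. In row 9 we take the greatest common
divisor of the two entries of Table~\ref{subdeg}.

In rows 3, 6, 7, 12 and 15 we use only that $\ks$ divides $|H|$ and is coprime to $v$. In row 12, $q$ is odd
and $v$ is even.

In rows 1, 2 and 5 we also use $\ks\mid v-1$. In row 1, $v\equiv3\pmod{q^2-1}$. In row 2, $v$ is even and
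$v-1\equiv2q+1\pmod{[6]}$, while $\gcd(2q+1,[6])$ divides $7$. In row 5, $q$ is even, $v\equiv9\pmod{q^2-1}$ and
$v\equiv3\pmod{q^2+1}$.

In row 11, $3$ divides $v$. We apply Lemma~\ref{sub}(a) to $Y=G_2(q)$, which is centralised by a
subgroup $A_2^\e(q)$ of $X$ not lying in $H$.

In every row $d\leq v_p$. The last column follows on writing $v$, $d$ and $R$ as powers of $q$ times
factors $(1\pm q^{-i})^{\pm1}$. Its entries are at least $1$, and this contradicts Lemma~\ref{key}.
\end{proof}

\begin{proposition}\label{subfield}
Case {\rm(b)} of Proposition~\ref{list} does not occur.
\end{proposition}

\begin{proof}
Here let $x=\pm q_0$, according to the sign of $H_0$. Let $\nu$ be the number of positive roots, and let
$d_i$ be the degrees of the Weyl group. Then $v=q_0^\nu\prod|x^{d_i}+1|/e$ for some divisor $e$ of
$|\hat X:X|$, and $|H|_{p'}$ divides $f\prod|x^{d_i}-1|$. In particular $v$ is even.

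Let $c_0$ be the number of long root elements of $H_0$. Each long root subgroup $Z_0$ of $H_0$ lies in a
root subgroup $Z$ of $X$, and the sets $Z\setminus Z_0$ contain $q_0c_0$ elements altogether. Apply
Lemma~\ref{sub}(b) to their union, doubled if $G$ exchanges long and short root elements. This gives
$\ks\mid c_0$. By \eqref{roots}, $\ks$ therefore divides the number $d$ shown below.
\[
\begin{array}{c|ccccc}
X&G_2&F_4&E_6&E_7&E_8\\ \hline
\nu&6&24&36&63&120\\
d&9&q_0^6-1&[1,2,3,6,9]&[1,2,3,6,7,9,14,18]&c_0\\
d\leq&9&q_0^6&2q_0^{12}&\tfrac43q_0^{30}&\tfrac43q_0^{58}
\end{array}
\]
For $G_2$ we have also used that $v-1\equiv2q_0^2+1\pmod{q_0^6-1}$, and that $\gcd(2q_0^2+1,q_0^6-1)$
divides $9$. Since $\prod|x^{d_i}+1|>\prod|x^{d_i}-1|$, Lemma~\ref{key} gives $q_0^\nu<efd^2$. This holds only
for $X=G_2(4)$. In that case $v=20800>9^2\cdot189=d^2|H|_{2'}$, again a contradiction.
\end{proof}

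\begin{proposition}\label{num}
The pair $(X,H_0)$ is not in Table~\ref{numerical}.
\end{proposition}

\begin{proof}
The fourth column holds because $\ks$ divides $|H|$ and $v-1$, and is coprime to $(v-1)/\ks$. In the rows
marked with a dash we get $v>\ks|H|$, contrary to Lemma~\ref{basic}. In the other rows we list the value of
$k$ determined by each possible $\ks$. None of these values divides $|H|$.
\end{proof}

\begin{table}[ht]
\caption{The numerical cases.}\label{numerical}
\small
\begin{tabular}{llllp{4.6cm}}
\hline
$X$&$H_0$&$v$&$\ks$ divides&$k$\\ \hline
$G_2(3)$&$A_1(13)$&$2^4\cdot3^5$&$1$&--\\
&$2^3{\cdot}A_2(2)$&$3^5\cdot13$&$2$&$1580$\\
$G_2(4)$&$A_1(13)$&$2^{10}\cdot3^2\cdot5^2$&$91$&--\\
&$J_2$&$2^5\cdot13$&$5$&$250$\\
$G_2(5)$&$G_2(2)$&$5^6\cdot31$&$6$&--\\
$G_2(7)$&$G_2(2)$&$2^2\cdot7^5\cdot19\cdot43$&$27$&--\\
$G_2(11)$&$J_1$&$2^3\cdot3^2\cdot5\cdot11^5\cdot37$&$133$&--\\
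$F_4(2)$&$A_3(3).2$&$2^{16}\cdot5\cdot7^2\cdot17$&$3$&--\\
&$D_4(2).S_3$&$2^{11}\cdot7\cdot13\cdot17$&$15$&$1478520$, $2112171$, $2534605$\\
$F_4(3)$&${}^3D_4(2).3$&$2^3\cdot3^{19}\cdot5^2\cdot13\cdot41\cdot73$&$49$&--\\
$E_6(2)$&$F_4(2)$&$2^{12}\cdot7\cdot31\cdot73$&$45$&$18744480$, $25953895$, $57675321$\\
$E_6^-(2)$&$F_4(2)$&$2^{12}\cdot3^3\cdot11\cdot19$&$7\cdot13\cdot17$&$3690428$, $4317950$, $4706416$,
$13207845$, $13596311$, $14223833$, $17914260$\\
&$Fi_{22}$&$2^{19}\cdot7\cdot17\cdot19$&$3$&$790276779$\\
&$B_3(3)$&$2^{27}\cdot5\cdot7\cdot11\cdot17\cdot19$&$3$&--\\ \hline
\end{tabular}
\end{table}

\subsection{Parabolic cases}

In this subsection $H_0=P_J$ is parabolic, with Levi factor $L$. Let $\Bor$ be a Borel subgroup and $W$ the Weyl group of the
$BN$-pair of $X$, and put $q_w=|\Bor w\Bor:\Bor|$. We write $P_i$ or $P_{i,j}$ for the parabolic subgroup
obtained by deleting the indicated nodes, in Bourbaki's labelling. We use the Bruhat decomposition as in
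\cite[Chapter 2]{Car}. Thus $v=\sum q_w$, summed over the set $W^J$ of minimal coset representatives. An orbit of
$P_J$ on $X/P_{J'}$ has length $q_wy$, where $w$ is the minimal element of a double coset $W_JwW_{J'}$
and $y$ divides the index $y_L$ of a Borel subgroup in $L$.

\begin{lemma}\label{block}
The group $K_0$ is conjugate to $H_0$, except that in $E_6(q)$ the types $P_1$ and $P_6$, or $P_3$ and
$P_5$, may be exchanged.
\end{lemma}

\begin{proof}
The group $\Bor$ and its unipotent radical $U$ have the same orbits on points. By Lemma~\ref{char} they have
equally many orbits on blocks, and hence the same orbits. As $p\nmid v$, the group $U$ fixes a block. So $\Bor$ fixes
a block, and $K_0$ is conjugate to some $P_{J'}$.

The characters induced from parabolic subgroups have the same inner products in $X$ as in $W$. Hence $W_J$ and $W_{J'}$ afford the same permutation
character of $W$. A Coxeter element of either of these groups is therefore conjugate into the other, so $W_J$ and
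$W_{J'}$ are conjugate. If $G$ contains a graph automorphism, then it preserves both $J$ and $J'$. The claim now
follows from the Dynkin diagrams.
\end{proof}

The blocks through $\alpha$ thus form one orbit of $H_0$, or two orbits exchanged by a graph automorphism.
So $k=q_wy$ or $2q_wy$, with $w$ and $y$ as above.

Unless $X=E_6(q)$ and $H_0$ is $P_1$, $P_3$, $P_5$ or $P_6$, the points opposite to $\alpha$ form a suborbit whose length is a
power of $p$. In that case Lemma~\ref{basic} gives
\begin{equation}\label{ppart}
\ks=(v-1)_p .
\end{equation}

\begin{proposition}\label{max}
If $H_0$ is a maximal parabolic subgroup, other than $P_1$, $P_3$, $P_5$ or $P_6$ in $E_6(q)$, then
Theorem~\ref{main}{\rm(a)} holds.
\end{proposition}

\begin{proof}
Let $s$ be the deleted node. Then $\ks=q_s$ by \eqref{ppart}.

Suppose first that $X$ is untwisted. Then $(v-1)/q\equiv1\pmod q$, so $\ls=q-1$ and $qk=1+(q-1)v$.
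For $X=G_2(q)$ this gives $k=q^5$, which is (a). For the other groups, let $b_i$ be the number of elements of length $i$ in
$W^J$, so that
\[
qk=\sum_{i\geq1}(b_{i-1}-b_i)q^i .
\]
If $s$ is not a branch node, then there is $r\geq1$ with $b_0=\dots=b_r=1$ and $b_{r+1}=2$. Hence
$k_p=q^r$. If $s$ is a branch node, then $b_2=3$ and $b_3=5$. Hence $k\equiv-2q(1+q)\pmod{q^3}$, and we put
$r=2$. In both cases $q^{r+1}\nmid k$, so $w$ has length at most $r$. The nontrivial elements of $W^J$ of
length at most $r$ are products along paths of the diagram which end at $s$, so they lie in $W_Js$. Thus $w\in\{1,s\}$.

Suppose next that $X=E_6^-(q)$. Number the nodes of its diagram of type $F_4$ so that $q_s=q,q,q^2,q^2$. Then:
\[
\begin{array}{c|lcc}
H_0&v\equiv&\ls&k_p\\ \hline
P_1&1+q+q^2+q^4\pmod{q^5}&q-1&q^2\\
P_2&1+q+q^2+q^3+2q^4\pmod{q^5}&q-1&q^3\\
P_3&1+q^2+q^3+2q^4\pmod{q^5}&q-1&q^2\\
P_4&1+q^2+q^4+q^5\pmod{q^6}&q^2-1&q^3
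\end{array}
\]
A minimal double coset representative other than $1$ and $s$ either has length at least $4$, or is $sts$ with $s$
and $t$ joined by the double bond. So $q^4$ divides its parameter $q_w$, and again $w\in\{1,s\}$.

As $k>1$, we have $w=s$. After identifying blocks with points, incidence is then collinearity, and so any two points
are collinear with a common point. This is false for opposite points. They are at
distance $\pi$ in the spherical building, whereas collinear points are at distance less than $\pi/2$.
\end{proof}

\begin{proposition}\label{nonmax}
The subgroup $H_0$ is not a non-maximal parabolic subgroup.
\end{proposition}

\begin{proof}
Otherwise $G$ contains a graph automorphism. Then $H_0$ is $\Bor$ in $G_2(3^a)$, or $P_{1,4}$ or $P_{2,3}$ in
$F_4(2^a)$, or $P_{1,6}$ or $P_{3,5}$ in $E_6(q)$. The two deleted nodes give a suborbit of length $2qy$ with
$p\nmid y$. By \eqref{ppart}, $\ks=\kappa q$, where $\kappa=\gcd(2,p)$.

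If $H_0=\Bor$, then $N$ is a sum of at most two standard generators $T_w$ of the Hecke algebra. Each of
these acts as $\pm1$ on the Steinberg constituent, so $n\leq4$. But $n\geq k/\ks>v/q^2>q^4$.

In the other four cases, $v$ exceeds $q^{20}$, $q^{22}$, $q^{24}$, $q^{31}$ and $y_L$ is less than $3q^4$,
$3q^2$, $11q^{12}$, $6q^5$, respectively. From $v/2q<k\leq2q_wy_L$ we get $q^6\mid k$. By \eqref{eq},
\begin{equation}\label{cong}
\ns+\ls v\equiv0\pmod{q^7}.
\end{equation}

For $P_{1,4}$ and $P_{1,6}$ we have $(1-q)^2v\equiv1\pmod{q^4}$. So $q^4$ divides $\ns(q-1)^2+\ls$. This number
is positive and at most $2q(q-1)^2<q^4$, a contradiction.

For $P_{2,3}$ we have $(1-q)^2(1-q^2)v\equiv1-q^6\pmod{q^7}$. So $\ls-\ns(q-1)^2(q^2-1)\equiv\ls q^6\pmod{q^7}$.
The left side has absolute value less than $q^6$, so it is zero. Then $q\mid\ls$, although $\ls$ is coprime to $\ks$.

For $P_{3,5}$ we have $(1-q)^2(1-q^2)^2(1-q^3)v\equiv1\pmod{q^5}$. Substituting $\ls=\kappa q-\ns$ in
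\eqref{cong} gives
\[
\ns(q+2)-\kappa=jq^2\quad\text{with}\quad j\equiv\ns(q+3)\pmod{q^2}.
\]
Here $0<j<2\kappa$, and $q+2$ divides $4j+\kappa$. So $(q,\ns,j)$ is $(3,2,1)$, $(4,3,1)$ or $(8,13,2)$. None of these
satisfies the congruence.
\end{proof}

\begin{proposition}\label{E6par}
If $X=E_6(q)$, then $H_0$ is not $P_1$, $P_3$, $P_5$ or $P_6$.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider $P_1$ and $P_3$. Here $G$ contains no graph automorphism, so $k=q_wy$.

Let $H_0=P_1$. Put $y_1=(q+1)(q^2+1)(q^3+1)(q^4+1)$ and $y_2=[5,8]$. The orbits of $H_0$ have lengths $1$, $qy_1$,
$q^8y_2$ on $X/P_1$, and $y_2$, $q^5y_1$, $q^{16}$ on $X/P_6$. So $\ks$ divides $d=q(q^4+1)$, and $k=1+mz$ with
$0<m<d$, where
\[
z=(v-1)/d=(1+q^3-q^4-q^{12})/(1-q).
\]
Since $y_2<z<qy_1-1<2z$, the number $k$ is neither $y_2$ nor $qy_1$. Hence $k_p$ is $q^5$, $q^8$ or $q^{16}$.
Now $m_0=(q-1)(1-q^3+q^4)$ satisfies $1+m_0z\equiv q^6(1-q)^2\pmod{q^{12}}$. So $m\equiv m_0\pmod{q^5}$. As
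$q<m_0<q^5$, this forces $m=m_0$. But then $k_p=q^6$, a contradiction.

Let $H_0=P_3$, so that $v=[2,3^2,4,6^2,8,9,12]$ and $y_L=[2^3,3,4,5]$. The collinear points form a
suborbit of length $q[2,4,5]$, so $\ks$ divides $d=q[5]$. Since $k>v/d>q^5y_L$, we have $q^6\mid k$. Therefore
$(d-m)+mv\equiv0\pmod{q^7}$. Multiply this by $(1-q)(1-q^2)(1-q^3)(1-q^4)$, whose product with $v$ is congruent to
$1-q^6$, and divide by $q$. We obtain
\[
m(1+q-2q^4-q^5)\equiv-(1-q^2-q^3-q^4)\pmod{q^6},
\]
that is, $m\equiv3q^5-2q^4+q^3+q-1\pmod{q^6}$. For $q\geq3$ this residue lies between $d$ and $q^6$, which is
impossible. For $q=2$ we get $d=62$, $m=9$ and $k=15491584$, and $d$ does not divide $mk$.
\end{proof}

\subsection{Remaining cases}

We are left with the six families in Proposition~\ref{list}(c) and (d). Throughout, $Q=q^4$.

\begin{proposition}\label{A2}
If $X=G_2(q)$ and $H_0=SL_3^\e(q){:}2$, then Theorem~\ref{main}{\rm(b)} holds.
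\end{proposition}

\begin{proof}
We may take the points to be the non-degenerate hyperplanes of type $\e$ in the $7$-dimensional orthogonal
module $V$. The only maximal subgroups of $X$ whose order is divisible by $|K_0|=|H_0|$ are those isomorphic to
$H_0$, and $J_2$ when $(\e,q)=(+,4)$. As $J_2$ has no subgroup of index $5$, we get $K_0\cong H_0$.

There is one class of such subgroups, unless $p=3$. In that case there are two, exchanged by a graph automorphism.
The unipotent elements of $H_0$ then have Jordan type $(1^7)$, $(2^2,1^3)$ or $(3^2,1)$ on $V$. So $H_0$ contains no short
root element, since these have type $(3,2^2)$. The subgroups in the other class do contain short root elements, so Lemma~\ref{char} excludes
them. Hence $K$ is conjugate to $H$, and $k$ is a subdegree.

Put $d=q^3-\e$, and write $V=\alpha\perp\langle e_0\rangle$. Every point other than $\alpha$ is the kernel of a functional
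$(u,\cdot\,)+\gamma e_0^*$ with $0\neq u\in\alpha$ and $\gamma\in\{0,1\}$. The group $SL_3^\e(q)$ is transitive on the $q^2d$
vectors $u$ of any given nonzero norm. On the nonzero singular vectors it has one orbit of length $(q^2-1)d$ and, if
$\e=+$, two further orbits of length $d$. The points with $\gamma=0$ occur only for odd $q$, and they form one orbit of
length $q^2d/2$. Since $H_0$ preserves norms and $|H:H_0|\leq a$, we have $k=td$, where
\[
t\in\{1,2\}\text{ and }\e=+,\quad\text{or}\quad t=q^2-1,\quad\text{or}\quad t=jq^2\text{ with }1\leq j\leq a,
\quad\text{or}\quad t=q^2/2 .
\]
Now $v-1=d(q^3+2\e)/2$ divides $k(k-1)$. Let $M=(q^3+2\e)/\gcd(2,q)$, an odd number which is at least $25$. Then
$t(3t+\e)\equiv0\pmod M$, and this excludes $t\in\{1,2\}$. For the other values, multiply by $q^2$ and use
$q^3\equiv-2\e$.

If $t=q^2-1$, then $M$ divides $(q+2)(q+3)$ for $\e=+$, and $(q-2)(2q-3)$ for $\e=-$. Both are impossible. If
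$t=jq^2$, then $M$ divides $j(6j-q)$, which is nonzero and less than $M$ in absolute value. If $t=q^2/2$, then $M$
divides $q-3$. So $q=3$ and $k=9(27-\e)/2$, which is (b).
\end{proof}

In the next two proofs we use the subgroup $H_0\cap K$ of $H_0$. Its index divides $k$. It is a proper
subgroup, because $k>v/\ks>|\Out(X)|$ in both cases.

\begin{proposition}\label{B4}
The pair $(X,H_0)$ is not of type $(F_4,B_4)$.
\end{proposition}

\begin{proof}
Here $v=Q^2(Q^2+Q+1)$, and $\ks$ divides $d=Q+1$ by Lemma~\ref{weyl}. So $k=1+m(Q^3+Q-1)$, and therefore
\[
k\equiv1-3m\pmod{Q+1},\qquad k\equiv1+m\pmod{Q-1}.
\]
Recall that $k_p$ divides $d-m$. If $k_p\geq Q/2$, then $m=1$ or $m=Q/2+1$, and in neither case does $d$ divide
$m(1-3m)$. So $k_p<Q/2$.

By the lists for $Sp_8(q)$ and $\Omega_9(q)$ in \cite[Chapter 8]{BHR}, every non-parabolic maximal subgroup of $H_0$ has index
divisible by $Q/\gcd(2,q)$. Hence $H_0\cap K$ lies in a maximal parabolic subgroup of $H_0$. All of these have index
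divisible by $(q+1)(q^2+1)(Q+1)$, so this number divides $k$. It follows that $3m-1$ is $Q+1$ or $2Q+2$, and that
$(q+1)(q^2+1)$ divides $3(m+1)$. But $3(m+1)$ is congruent to $6$ or $8$ modulo $Q-1$, a contradiction.
\end{proof}

\begin{proposition}\label{F4E6}
If $q>2$, then $(X,H_0)$ is not of type $(E_6^\e,F_4)$.
\end{proposition}

\begin{proof}
Here $ev=x^{12}(x^5-1)(x^9-1)$, where $e=\gcd(3,x-1)$. Counting the $p$-elements of $X$ outside $H$ shows that
$\ks$ divides $q^{24}-1=[1,2,3,4,6,8,12,24]$. The prime divisors of $[1,3]$ divide $v$. Those of $[24]$ are odd and do not divide
$|H_0|$, so they contribute at most $a$ to $\ks$. For the other factors we have:
\[
\begin{array}{l|ccccc}
i&2&4&6&8&12\\ \hline
ev\bmod[i]&4&-2x&2x&x^2-1&x^2+x+1\\
\gcd(v-1,[i])\text{ divides, if }e=1&3&5&3&1&1\\
\gcd(v-1,[i])\text{ divides, if }e=3&1&13&7&17&13
\end{array}
\]
The prime $13$ cannot divide both $[4]$ and $[12]$. So $\ks\leq45a$ if $e=1$, and $\ks\leq1547a$ if $e=3$, in which case $q\geq4$. In
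both cases $\ks<q^6$ and $\ks<[6,12]$.

As $k_p<\ks<q^6$, a maximal subgroup of $H_0$ containing $H_0\cap K$ has order with $p$-part greater than $q^{18}$.
By Theorem~\ref{large} it is parabolic. Its index, and hence $k$, is then divisible by $[3,6,12]$. The table shows that
$ev\equiv[3]\pmod{[3,6,12]}$. By \eqref{eq}, $[3,6,12]$ divides $e\ns+\ls[3]$, which is at most $\ks[3]$. So
$\ks\geq[6,12]$, a contradiction.
\end{proof}

\begin{proposition}\label{D4}
If $q>2$, then $(X,H_0)$ is not of type $(F_4,D_4)$.
\end{proposition}

\begin{proof}
Here $v=Q^3(Q+1)(Q^2+Q+1)/6$. So $6(v-1)=(Q-1)C$, where $C=Q^5+3Q^4+5Q^3+6Q^2+6Q+6$. The group $H$ permutes the three
subgroups $B_4(q)$ which contain $D_4(q)$, and each of them moves $\alpha$ to $Q(Q+1)/2-1$ other points. Counting these points
with multiplicity shows that $\ks$ divides $3(Q-1)(Q+2)/2$. Since $C\equiv-6\pmod{Q+2}$, it follows that $\ks$ divides
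$r(Q-1)/\gcd(2,q-1)$, where $3r$ is the $3$-part of $\gcd(9(Q+2),C)$.

If $p=3$, then $r=1$. Otherwise we use $C\equiv27+50(Q-1)\pmod{(Q-1)^2}$. This gives $C_3=(Q-1)_3$ when $(Q-1)_3\leq9$. When
$27\mid Q-1$, we have $(Q+2)_3=3$ and so $r\leq9$. Thus $r\leq(q+1)/3$ in all cases, and in particular $r=1$ for $q<8$.

In Lemma~\ref{key} we may take $R=9\gcd(2,q-1)f(q^2-1)^2(Q-1)^2$. Then $Q^6/6<9fr^2Q^5$, that is, $q^4<54fr^2$. This
is false for every $q\geq3$.
\end{proof}

\begin{proposition}\label{3D4}
The pair $(X,H_0)$ is not of type $(F_4,{}^3D_4)$.
\end{proposition}

\begin{proof}
Here $v=Q^3u/3$ with $u=(Q-1)^2(Q+1)$. We first show that $\ks$ divides $d=Q^2+Q+1$. Suppose that $q$ is odd. All involutions of $H_0$ are
then conjugate to the central involution of a long root subgroup $SL_2(q)$. So the $q^8d$ involutions of $X$ with centraliser
$B_4(q)$ lie outside $H$, and Lemma~\ref{sub}(b) applies. Suppose that $q$ is even. Counting $2$-elements shows that $\ks$ divides
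$Q^6-1=(Q^2-1)(Q^2-Q+1)d$. The prime divisors of $Q^2-1$ divide $v$. Also $Q^2-Q+1$ is coprime to $v-1$, because it is
prime to $6$ and $3(v-1)\equiv2(Q-2)$ modulo $Q^2-Q+1$.

As $v$ is even, $n$ is a square. Put $z=\ks\sqrt n$. By \eqref{eq},
\[
(z-\ns)(z+\ns)=\ns\ls v .
\]
Choose $\delta=\pm1$ such that $(z-\delta\ns)_p\geq(z+\delta\ns)_p$. Then $(z+\delta\ns)_p$ divides $2\ns$. Let $b=p$ if
$p\leq3$, and $b=1$ otherwise. It follows that $b(z-\delta\ns)=tQ^3$ for a positive integer $t$, and then
\begin{equation}\label{quad}
t^2Q^3+2b\ns\delta t=b^2\ns\ls u/3 .
\end{equation}
The right side is less than $\frac34(\ks)^2Q^3$, so $t<\ks$. Since $\ks$ divides $z$ and $Q^3-1$, we have
$\delta t\equiv-b\ns\pmod{\ks}$. Therefore
\[
\delta t=j\ls-i\ns\quad\text{for integers }i,j\geq0\text{ with }i+j=b .
\]
If $j=0$, then \eqref{quad} becomes $3\ns(Q^3-2)=\ls u$. As $u$ is coprime to $Q^3-2$, this gives $\ls\geq Q^3-2>d$. If
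$i=0$, then it becomes $3\ls Q^3=\ns(u-6)$. As $u-6\equiv-5\pmod Q$, this gives $\ns\geq Q^3/5>d$. Both are impossible.

So $ij\neq0$, and $p=b$ is $2$ or $3$. Reducing \eqref{quad} modulo $\ns$ shows that $\ns$ divides $j^2Q^3$. Also
$\ns<d$, so the $p$-part of $\ns$ is at most $Q^2$. Dividing \eqref{quad} by $\ns$ therefore gives
$2b(j\ls-i\ns)\equiv b^2\ls u/3\pmod Q$.

For $p=2$ this yields $2\ls\equiv3\ns\pmod4$, so $\ns=2$. For $p=3$ it yields $(2j-1)\ls\equiv2i\ns\pmod{27}$, so $\ns=1$ if $j=1$, and
$\ns\mid12$ if $j=2$. Now \eqref{quad} implies $(j\ls-i\ns)^2<b^2\ns\ls/3+1$. Hence $\ks\leq8$ if $p=2$, and $\ks<36$ if
$p=3$. This contradicts Lemma~\ref{key} with $R=9f(q^4+q^2+1)d$, since $v/R>100$ if $p=2$ and $v/R>36^2$ if $p=3$.
\end{proof}

\begin{proposition}\label{E7}
The pair $(X,H_0)$ is not of type $(E_7,E_6^\e T_1)$.
\end{proposition}

\begin{proof}
Put $y=x^9$ and $t=x^{10}+x^5+1$. Then
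\begin{equation}\label{vE7}
2v=\frac{x^{27}(x^5+1)(x^9+1)(x^{14}-1)}{x-1}=y^5+y^4+y^3(y+1)\,t\,\frac{y-1}{x-1}.
\end{equation}
By Lemma~\ref{weyl}, $\ks$ divides $[3^2,9,12]$. Modulo $[12]$ we have $2(v-1)\equiv x^3-3$ and $x^6\equiv-1$. As $[12]$ is prime to
$10$, it is coprime to $v-1$. So $\ks$ divides $[3^2,9]$. Since $[3]$ divides $t$, it follows from \eqref{vE7} that $\ks$ divides
\[
y^5+y^4-2=(y-1)(y^4+2y^3+2y^2+2y+2).
\]
The second factor is congruent to $9$ modulo $y-1$. Moreover, the prime divisors of $[3,9]$ divide $y-1$, and the $3$-part of $[3^2,9]$
divides $y-1$. We conclude that $\ks$ divides $d=|y-1|=q^9-\e$.

Suppose that $m+\e=0$. Then $m=1$, $d\mid k$ and $dk=v-y$, so $(y-1)^2$ divides $v-y$. By \eqref{vE7}, $y-1$ then divides
$7(x-1)+2t$. So $q^9+1$ divides $2q^5+9q+5$, which is impossible.

Thus $m+\e>0$. Since $k_p$ divides $d-m=q^9-(m+\e)$, we have $k_p\leq m+\e$. Hence $mv<dk\leq d(m+\e)|H|_{p'}$. So the ratio
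$\rho=v/(d\,|H|_{p'})$ is less than $2$ if $\e=+$, and less than $1$ if $\e=-$. On the other hand, $|H|_{p'}$ divides
\[
\gcd(2,q-1)\,f\,(q-\e)(q^2-1)(q^5-\e)(q^6-1)(q^8-1)(q^9-\e)(q^{12}-1).
\]
This gives $\rho\geq\theta q^4/\bigl(2\gcd(2,q-1)f(q-\e)^2\bigr)$, where $\theta>1$, and $\theta>9/8$ when $q=2$. As
$f\leq a$, we get $\rho>2$ if $\e=+$ and $\rho>1$ if $\e=-$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $H_0$ is parabolic, then (a) holds by Propositions~\ref{max}--\ref{E6par}. Otherwise $H_0$ is one of the groups in
Proposition~\ref{list}. Propositions~\ref{gen}--\ref{num} and \ref{B4}--\ref{E7} exclude all of these except
$SL_3^\e(q){:}2<G_2(q)$, and then (b) holds by Proposition~\ref{A2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (a), $q^4$ divides both $k$ and $\lambda$, and $\lambda\geq162$ because $q\geq3$. In case (b), $9$ divides both.
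\end{proof}

\end{document}
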